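\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{\bf\Large A Short Proof for Large Maximal Intersecting Families\\
with Covering Number at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>2k$ and $k\ge4$. Zhang recently determined the second largest size
of a maximal intersecting family of $k$-subsets of $[n]$ with covering
number at least three. We give a short proof of this theorem. One member
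is chosen greedily, point by point, and splits the rest of the family
into $k$ cross-intersecting pairs. The sharp bound is the sum of the
estimates for these pairs. The proof uses four classical theorems and
does not assume the known result on the largest size, which it also
recovers. We then find all equality cases, previously classified only
under a shifting hypothesis.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and let $\binom Vk$
be the family of $k$-subsets of $V$. We put $\binom ab=0$ unless
$0\le b\le a$. Throughout, $n>2k$ and $k\ge4$.

A family $\cF\subseteq\binom{[n]}k$ is \emph{intersecting} if no two
members are disjoint, and \emph{maximal} if no $k$-set can be added
without losing this property. Two families are \emph{cross-intersecting}
if every member of one meets every member of the other. A \emph{cover} is
a set meeting all members, and the \emph{covering number} $\tau(\cF)$ is
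the least size of a cover. The \emph{degree} of a point is the number of
members containing it. Let $\gamma(\cF)$ be the least number of members
avoiding a point, and $\gamma_2(\cF)$ the least number of members avoiding
both points of a pair. Thus $\tau(\cF)\ge3$ means $\gamma_2(\cF)\ge1$.

Erd\H os, Ko and Rado \cite{EKR} proved that an intersecting family has at
most $\binom{n-1}{k-1}$ members. Hilton and Milner \cite{HM} showed that
under the condition $\tau\ge2$ the maximum drops to
\[
h=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1 .
\]
This paper concerns the condition $\tau\ge3$.

\subsection{The second largest size}

For an intersecting family $\cE\subseteq\binom{[2,n]}k$, put
\[
\langle\cE\rangle=\cE\cup
\Bigl\{F\in\tbinom{[n]}k: 1\in F,\ F\text{ meets every member of }\cE\Bigr\}.
\]
We call $1$ the \emph{hub} and the members of $\cE$ \emph{exceptional}.
For $1\le p\le k-1$, let $\cG_p$ be the family whose exceptional members
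are $[k+1,2k]$ and the sets $[2,k]\cup\{j\}$ with $k+1\le j\le k+p+1$.
Separating the members through the hub according to whether they meet
$[2,k]$, we find that its size is
\[
g_p=\binom{n-1}{k-1}-\binom{n-k}{k-1}-\binom{n-k-1}{k-1}+\binom{n-2k}{k-1}
+\binom{n-k-p-1}{k-p-2}+p+2 .
\]
Hence
\begin{equation}\label{eq:gp}
g_p-g_{p+1}=\binom{n-k-p-2}{k-p-2}-1\qquad(1\le p\le k-2).
\end{equation}

Frankl \cite{F80} proved that $\cG_1$ is the largest intersecting family
with $\tau\ge3$ when $n$ is large. Frankl and Wang obtained the bound
$g_1$ for all $n>2k$, first for $k\ge7$ \cite{FW} and then for $k=4,5,6$
\cite{FW2}. Kupavskii \cite{Ku} gave another proof for $k\ge100$.

Suppose that $\cE$ consists of three sets with no common point, whose
pairwise intersections have sizes $a\ge b\ge c\ge1$. We then say that
$\langle\cE\rangle$, or any isomorphic copy, has \emph{type} $(a,b,c)$.
The type determines the family up to isomorphism, and $\cG_1$ has type
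$(k-1,1,1)$. For $j=1,2$, let $\cQ^j$ have type $(k-2,2,j)$. By
\eqref{eq:type} below, both have size
\[
q=\binom{n-1}{k-1}-3\binom{n-k-1}{k-1}+\binom{n-k-3}{k-1}
+\binom{n-2k+1}{k-1}+3 .
\]
Our purpose is to give a short proof of the following result.

\begin{thm}[Zhang \cite{Z}]\label{thm:main}
Let $n>2k$ and $k\ge4$. A maximal intersecting family
$\cF\subseteq\binom{[n]}k$ with $\tau(\cF)\ge3$ is isomorphic to $\cG_1$
or satisfies
\[
|\cF|\le\max\{q,g_2\}.
\]
The values $q$ and $g_2$ are attained by $\cQ^1,\cQ^2$ and by $\cG_2$,
respectively, so the bound is sharp.
\end{thm}

Since $\max\{q,g_2\}<g_1$, this includes the maximality and uniqueness of
$\cG_1$. Families with $\gamma=3$ can be counted exactly, and we deduce
Theorem~\ref{thm:main} from a bound for all the others.

\begin{thm}\label{thm:four}
Let $n>2k$ and $k\ge4$. If $\cF\subseteq\binom{[n]}k$ is intersecting,
$\tau(\cF)\ge3$ and $\gamma(\cF)\ge4$, then $|\cF|\le g_2$.
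\end{thm}

\subsection{Equality cases}

One more construction from \cite{Z} occurs for $k=4$. Given a $3$-set $U$
and a $4$-set $Z$ disjoint from it, let
\[
\cW=\{Z\}\cup\Bigl\{F\in\tbinom{[n]}4:|F\cap U|\ge2,\ F\cap Z\ne\emptyset\Bigr\}.
\]
Then $|\cW|=12n-61=g_2$. Zhang classified equality among the families that
admit a critically shifted labeling. Our proof removes this hypothesis.

\begin{thm}\label{thm:equality}
Let $\cF$ be as in Theorem~\ref{thm:main}. Then $|\cF|=\max\{q,g_2\}$
exactly in the following cases:
\begin{enumerate}
\item[\rm(i)] $q\ge g_2$ and $\cF$ has a type $(a,b,c)$ with $a\le k-2$,
where $n=2k+1$, or $(a,b)=(k-2,2)$, or $(a,b,c)=(k-2,1,1)$ and $n\le3k-3$;
\item[\rm(ii)] $g_2\ge q$ and $\cF\cong\cG_2$;
\item[\rm(iii)] $k=4$, and $\cF\cong\cG_3$ or $\cF\cong\cW$.
\end{enumerate}
Here $g_2=q$ for $k=4$, while $g_2-q$ has the sign of $n-3k+2$ for $k\ge5$.
\end{thm}

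\subsection{Proof strategy and organization}

Fix a point $x$ and a member $\{y_1,\ldots,y_k\}$ avoiding it. Sort the
members through $x$ by the first $y_\ell$ they contain, and the remaining
members by the first $y_\ell$ they miss. This gives $k$ cross-intersecting
pairs. Such pairs underlie the bipartite switching method of Kupavskii and
Zakharov \cite{KZ}, and Kupavskii \cite{Ku} used them for $\tau\ge3$ when
$\gamma(\cF)$ is small. The new step here is to choose $x,y_1,\ldots,y_k$
greedily. We then need only that $\gamma_2(\cF)$ be small, and the
estimates for the pairs add up to exactly $g_2$. Families with large
$\gamma_2$ are reduced to this case by shifting and two replacements.

Shifting while the covering number is preserved is an idea of Frankl and
F\"uredi \cite{FF}, developed for $\tau\ge3$ in \cite{FW}. From \cite{Z} we
take the threshold $L$, the use of M\"ors's theorem on the sections of a
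three-point cover, the replacement in Proposition~\ref{prop:three}, and
the count of families with three exceptional members. Everything we need
from these papers is proved here. The proof of Theorem~\ref{thm:main}
does without the theory of critically shifted families, the case analysis
by cores, the graph lemmas for $k=4$ and the inverse-shift bound of
\cite{Z}.

Section~2 contains two estimates for cross-intersecting families,
Section~3 the greedy decomposition, and Section~4 the proofs of
Theorems~\ref{thm:four} and~\ref{thm:main}. Section~5 is needed only for
Theorem~\ref{thm:equality}.

\section{Estimates for Cross-intersecting Families}

\subsection{Classical results}

The \emph{$p$-shadow} of a family consists of the $p$-sets contained in at
least one member. We use the following four theorems.

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka68}]\label{thm:KK}
Let $p\le v$. Among all families of $t$ sets of size $v$, the first $t$
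sets in the colexicographic order have the smallest $p$-shadow.
\end{thm}

For $t\le v+1$ these are $t$ of the $v$-subsets of $[v+1]$, so the
smallest $p$-shadow has size
\begin{equation}\label{eq:KK}
\binom{v+1}p-\binom{v+1-t}{p-t}.
\end{equation}

\begin{thm}[Katona \cite{Ka64}]\label{thm:Katona}
Let $1\le t\le v$. If any two members of a family $\cA$ of $v$-sets share
at least $t$ points, then its $(v-t)$-shadow has at least $|\cA|$ members.
\end{thm}

\begin{thm}[Hilton--Milner \cite{HM}]\label{thm:HM}
If $m\ge2a$ and $\cA,\cB\subseteq\binom{[m]}a$ are nonempty and
cross-intersecting, then $|\cA|+|\cB|\le\binom ma-\binom{m-a}a+1$.
\end{thm}

\begin{thm}[M\"ors \cite{Mo}, F\"uredi \cite{Fu}]\label{thm:MF}
Let $a,b\ge2$ and $m\ge2\max\{a,b\}$, and put
$\mu(a,b)=\binom{m-1}{a-1}-\binom{m-b-1}{a-1}+1$. Let
$\cA\subseteq\binom{[m]}a$ and $\cB\subseteq\binom{[m]}b$ be
cross-intersecting. If $|\cA|\ge\mu(a,b)$ and $|\cB|\ge\mu(b,a)$, and at
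least one of these inequalities is strict, then some point lies in all
members of both families.
\end{thm}

\subsection{Two consequences}

Put $u=n-k-2\ge k-1$ and
\[
\lambda_1=\binom u{k-2}-1,\qquad
\lambda_i=\binom{u+1-i}{k-2}\quad(i\ge2),\qquad
\delta=\lambda_1-\lambda_2=\binom{u-1}{k-3}-1 .
\]
Then $\lambda_1>\lambda_2>\lambda_3\ge\lambda_4\ge\cdots$. Pascal's
identity and \eqref{eq:gp} give
\begin{equation}\label{eq:target}
h-g_1=\lambda_1+\sum_{i=1}^{k-1}\lambda_i,\qquad g_1-g_2=\delta .
\end{equation}
In a set of $n-4$ points, the number of $(k-2)$-subsets meeting a given
$(k-2)$-subset is
\[
L=\binom{n-4}{k-2}-\binom u{k-2}=\sum_{j=u}^{n-5}\binom j{k-3}.
\]
This sum has $k-2$ terms, each at least $3$. Hence $L\ge3(k-2)$ and
$L\ge\binom{n-5}{k-3}$.

The first lemma is a variant of an inequality in \cite{KZ}.

\begin{lem}\label{lem:small}
Let $a\ge1$ and $|V|=u+a$. Let $\cA\subseteq\binom Va$ and
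$\cB\subseteq\binom V{k-2}$ be cross-intersecting, and put
$D=\binom{|V|}{k-2}-|\cA|-|\cB|$.
\begin{enumerate}
\item[\rm(i)] If $1\le|\cA|\le L$, then $D\ge\lambda_1$.
\item[\rm(ii)] If $2\le|\cA|\le k-1$, then $D\ge\lambda_1+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t=|\cA|$, and let $\sigma(t)$ be the least size of the
$(k-2)$-shadow of $t$ sets of size $u$. The complements of the members of
$\cA$ are $u$-sets containing no member of $\cB$, so $D\ge\sigma(t)-t$.

(i) Exactly $L$ of the $u$-subsets of $[n-4]$ do not contain a given
$(k-2)$-subset. Hence $\sigma(t)\le\sigma(L)<\binom{n-4}{k-2}$, and the
first $t$ sets of size $u$ in the colexicographic order lie in $[n-4]$.
Their complements in $[n-4]$, and the $(k-2)$-subsets of $[n-4]$ outside
their shadow, form two nonempty cross-intersecting families of
$(k-2)$-sets. By Theorems~\ref{thm:KK} and~\ref{thm:HM},
\[
t+\binom{n-4}{k-2}-\sigma(t)\le\binom{n-4}{k-2}-\lambda_1 .
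\]

(ii) By \eqref{eq:KK}, we have $\sigma(2)-2=\lambda_1+\delta$, and
$\sigma(t+1)-\sigma(t)=\binom{u-t}{k-2-t}\ge1$ for $t\le k-2$.
\end{proof}

\begin{lem}\label{lem:large}
Let $|V|=n-3$. Suppose that $\cA\subseteq\binom V{k-1}$ has more than $L$
members and is cross-intersecting with each of
$\cA'\subseteq\binom V{k-1}$ and $\cB\subseteq\binom V{k-2}$.
\begin{enumerate}
\item[\rm(i)] A point common to all members of $\cA$ lies in all members
of $\cB$ and in all but at most $k-2$ members of $\cA'$.
\item[\rm(ii)] If $\cA$ has no common point and $|\cA|\le|\cA'|$, then
$|\cA|+|\cB|\le\binom{n-3}{k-2}-\lambda_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Deleting the common point $w$ from the members of $\cA$ leaves more
than $L$ sets of size $k-2$ on $n-4$ points. A member of $\cB$ avoiding
$w$ could meet only $L$ of them. If $k-1$ members of $\cA'$ avoided $w$,
their complements in $V\setminus\{w\}$ would have size $u-1$ and, by
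\eqref{eq:KK}, a $(k-2)$-shadow of size at least $\binom u{k-2}$. This
again gives $|\cA|\le L$, a contradiction.

(ii) In Theorem~\ref{thm:MF} take $m=n-3$, so that
\[
\begin{gathered}
\mu(k-1,k-1)=L+2+\delta,\qquad \mu(k-1,k-2)=L+1,\\
\mu(k-2,k-1)=\binom{n-4}{k-3}-\delta .
\end{gathered}
\]
Applied to $\cA,\cA'$, the theorem gives $|\cA|\le L+2+\delta$. Applied to
$\cA,\cB$, it gives $|\cB|\le\binom{n-4}{k-3}-\delta$, with strict
inequality unless $|\cA|=L+1$. In either case
\[
|\cA|+|\cB|\le L+1+\binom{n-4}{k-3}=\binom{n-3}{k-2}-\lambda_1 .\qedhere
\]
\end{proof}

\section{The Greedy Decomposition}

This section proves Theorem~\ref{thm:four} when some pair is avoided by
few members.

\begin{prop}\label{prop:greedy}
Let $\cF\subseteq\binom{[n]}k$ be intersecting, with $\gamma(\cF)\ge4$ and
$1\le\gamma_2(\cF)\le L$. Then $|\cF|\le g_2$.
\end{prop}

\subsection{Choosing a member}

Take any pair avoided by exactly $\gamma_2(\cF)$ members. Name its points
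$x,y_1$ and choose a third point $y_2$ so that as few members as possible
contain $y_1$ and avoid $x,y_2$. The minimum is taken over both ways of
naming the pair. Put
\[
\cH_\ell=\{F\in\cF:x\notin F,\ y_1,\ldots,y_{\ell-1}\in F\}.
\]
For $\ell=3,\ldots,k$ in turn, let $y_\ell$ have the largest degree in
$\cH_\ell$ among the points not yet chosen. Our first choices ensure that
$y_1$ and $y_2$ obey this rule too. In particular every $\cH_\ell$ is
nonempty, so $B=\{y_1,\ldots,y_k\}$ is a member and $\cH_{k+1}=\{B\}$.

Let $t_\ell=|\cH_\ell|-|\cH_{\ell+1}|$. Then $t_1=\gamma_2(\cF)$, and
comparison with the other naming of the pair gives
\begin{equation}\label{eq:swap}
t_2\le|\{F\in\cF:x\in F,\ y_1,w\notin F\}|\qquad(w\ne x,y_1).
\end{equation}

For $1\le\ell\le k$, put $V_\ell=[n]\setminus\{x,y_1,\ldots,y_\ell\}$ and
\[
\begin{aligned}
\cX_\ell&=\{F\cap V_\ell:F\in\cF,\ F\setminus V_\ell=\{x,y_\ell\}\},\\
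\cY_\ell&=\{F\cap V_\ell:F\in\cF,\ F\setminus V_\ell=\{y_1,\ldots,y_{\ell-1}\}\}.
\end{aligned}
\]
These families are cross-intersecting, their members have sizes $k-2$ and
$k-\ell+1$, and $|\cY_\ell|=t_\ell$. Define the \emph{deficit}
\[
D_\ell=\binom{n-1-\ell}{k-2}-|\cX_\ell|-|\cY_\ell| .
\]
Every member through $x$ meets $B$, so each member other than $B$ is
counted in exactly one of the $2k$ families. Since
$h=1+\sum_{\ell=1}^k\binom{n-1-\ell}{k-2}$, we obtain
\begin{equation}\label{eq:sum}
|\cF|=h-(D_1+\cdots+D_k).
\end{equation}

\subsection{Bounds for the deficits}

\begin{lem}\label{lem:deficit}
The following hold for $1\le\ell\le k$.
\begin{enumerate}
\item[\rm(i)] If $t_\ell>0$, then $D_\ell\ge\lambda_1$, except possibly
when $\ell=3$ and $t_3>L$.
\item[\rm(ii)] If $2\le t_\ell\le k-1$, then $D_\ell\ge\lambda_1+\delta$.
\item[\rm(iii)] If $t_\ell=0$ and some $H\in\cH_1$ avoids $y_\ell$ and
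contains exactly $i$ of the points $y_1,\ldots,y_{\ell-1}$, then
$D_\ell\ge\lambda_{\ell-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $|V_\ell|=u+(k-\ell+1)$, Lemma~\ref{lem:small} applies to
$\cY_\ell,\cX_\ell$. It gives (ii), and it gives (i) whenever
$t_\ell\le L$. Now $t_1\le L$ by hypothesis, and for $\ell\ge4$,
\[
t_\ell\le\binom{n-1-\ell}u\le\binom{n-5}u=\binom{n-5}{k-3}\le L .
\]
To finish (i), suppose that $\ell=2$ and $t_2>L$. We use
Lemma~\ref{lem:large} with $\cA=\cY_2$, $\cB=\cX_2$ and
\[
\cA'=\{F\setminus\{x\}:F\in\cF,\ x\in F,\ y_1,y_2\notin F\}.
\]
If $\cA$ had a common point $w$, part (i) of that lemma would bound the
right side of \eqref{eq:swap} by $k-2<t_2$. So there is no such point.
Taking $w=y_2$ in \eqref{eq:swap} gives $|\cA|\le|\cA'|$, and part (ii) of
that lemma yields $D_2\ge\lambda_1$.

In (iii) we have $\ell-i\ge2$. The set $H\cap V_\ell$ has $k-i$ points, so
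it is disjoint from $\binom{n-1-\ell-k+i}{k-2}=\lambda_{\ell-i}$ of the
$(k-2)$-subsets of $V_\ell$. None of these belongs to $\cX_\ell$.
\end{proof}

We also need a bound on $t_3$. Let $F\in\cF$ avoid $y_1,y_2$, and take
$w\in F\setminus\{x\}$. At least $t_3$ members of $\cH_3$ avoid $w$, by the
choice of $y_3$. Removing $y_1,y_2$ from them leaves $(k-2)$-subsets of
$[n]\setminus\{x,y_1,y_2,w\}$ that meet $F\setminus\{x,w\}$. Hence
\begin{equation}\label{eq:t3}
t_3\le L\quad\text{if }x\in F,\qquad\qquad
t_3\le\binom{n-4}{k-2}-\lambda_2\quad\text{if }x\notin F .
\end{equation}

\subsection{Adding the deficits}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
By \eqref{eq:target} and \eqref{eq:sum}, we must show that
\[
D_1+\cdots+D_k\ge h-g_1+\delta=3\lambda_1+\lambda_3+\cdots+\lambda_{k-1}.
\]
Recall that no pair is a cover. In particular, each $y_\ell$ is avoided by
a member of $\cH_1$.

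\medskip\noindent\textbf{Case 1:} Every member through $x$ meets
$\{y_1,y_2\}$. Then $t_2=0$ by \eqref{eq:swap}, and $\cX_\ell=\emptyset$
for $\ell\ge3$. Lemma~\ref{lem:deficit} gives $D_1\ge\lambda_1$ and
$D_2\ge\lambda_2$, while \eqref{eq:t3} gives $D_3\ge\lambda_2$. For
$\ell\ge4$ we have $D_\ell\ge\lambda_1$: use Lemma~\ref{lem:deficit}(i) if
$t_\ell>0$, and $D_\ell=\binom{n-1-\ell}{k-2}$ otherwise. Thus
\[
D_1+\cdots+D_k\ge(k-2)\lambda_1+2\lambda_2 .
\]
For $k=4$ the right side equals $3\lambda_1+\lambda_3$, because
$\lambda_1-\lambda_2=\lambda_2-\lambda_3=n-8$. For $k\ge5$ it is at least
$3\lambda_1+(k-3)\lambda_2$, which is strictly more than required.

\medskip\noindent\textbf{Case 2:} Some member through $x$ avoids
$y_1,y_2$. By \eqref{eq:t3}, the exception in Lemma~\ref{lem:deficit}(i)
does not occur. As the $\lambda_i$ are nonincreasing, parts (i) and (iii)
show that $D_\ell\ge\lambda_{\ell-i}$ whenever a member of $\cH_1$ avoids
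$y_\ell$ and contains at least $i$ of $y_1,\ldots,y_{\ell-1}$.

Let $d=|\cH_2|$. This is the maximum degree in the intersecting family
$\cH_1$, so $d\ge2$. Let $S$ be the intersection of all members of
$\cH_2$, and put $r=|S|$, so that $1\le r\le k-1$. The greedy rule picks
the points of $S$ first. Thus $S=\{y_1,\ldots,y_r\}$, and each later
$y_\ell$ is avoided by a member of $\cH_1$ containing $S$. Therefore
\begin{equation}\label{eq:base}
D_\ell\ge\lambda_\ell\quad(\ell\le r),\qquad
D_\ell\ge\lambda_{\ell-r}\quad(\ell>r).
\end{equation}
These lower bounds add up to
\begin{equation}\label{eq:basesum}
\sum_{i=1}^r\lambda_i+\sum_{i=1}^{k-r}\lambda_i
\ge\lambda_1+\sum_{i=1}^{k-1}\lambda_i=h-g_1 .
\end{equation}
It remains to improve one inequality in \eqref{eq:base} by $\delta$.

If $t_\ell>0$ for some $\ell\ge r+2$, then
$D_\ell\ge\lambda_1\ge\lambda_{\ell-r}+\delta$, and we are done. Otherwise
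$\cH_{r+2}=\{B\}$, so $t_{r+1}=d-1$. By the choice of $y_{r+1}$, the $d$
members of $\cH_2$ are then pairwise disjoint outside $S$. There is a
member of $\cH_1$ avoiding $y_1$. It avoids all of $S$, since no degree in
$\cH_1$ exceeds $d$, and it meets every member of $\cH_2$. Hence $d\le k$.

If $d\ge3$, Lemma~\ref{lem:deficit}(ii) gives
$D_{r+1}\ge\lambda_1+\delta$. If $d=2$, each point of $B$ lies in at most
one other member of $\cH_1$, so $|\cH_1|\le k+1$. Also
$|\cH_1|\ge\gamma(\cF)\ge4$. Thus $t_1=|\cH_1|-2$ lies between $2$ and
$k-1$, and Lemma~\ref{lem:deficit}(ii) gives $D_1\ge\lambda_1+\delta$.
\end{proof}

\section{Proof of the Main Results}

\subsection{Covering number three}

\begin{prop}\label{prop:three}
Theorem~\ref{thm:four} holds when $\tau(\cF)=3$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:greedy}, we may assume that $\gamma_2(\cF)>L$.
Let $[3]$ be a cover. For $i\in[3]$, put
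\[
\begin{aligned}
\cA_i&=\{F\setminus[3]:F\in\cF,\ F\cap[3]=\{i\}\},\\
\cB_i&=\{F\setminus[3]:F\in\cF,\ F\cap[3]=[3]\setminus\{i\}\}.
\end{aligned}
\]
Then $|\cA_i|>L$, and $\cA_i$ is cross-intersecting with $\cB_i$ and with
each $\cA_j$, $j\ne i$. No $\cA_i$ has a common point $w$: otherwise, by
Lemma~\ref{lem:large}(i), at most $2(k-2)\le L$ members would avoid
$\{i,w\}$. We may assume that $|\cA_3|\le|\cA_1|$, and
Lemma~\ref{lem:large}(ii) gives
\[
|\cA_3|+|\cB_3|\le\binom{n-3}{k-2}-\binom{n-k-2}{k-2}+1 .
\]

Form $\cF'$ by deleting all members avoiding $\{1,2\}$ except one, say
$E$, and adding every $k$-set that contains $\{1,2\}$ and meets $E$. This
family is intersecting, and the last inequality shows that
$|\cF'|\ge|\cF|$. It contains all $k$-sets through $[3]$, and $\cA_1,\cA_2$
are unchanged.

No pair covers $\cF'$. A pair disjoint from $[3]$ is avoided by a set
through $[3]$, and the pair $\{1,2\}$ is avoided by $E$ alone. Any other
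pair is $\{i,w\}$ with $i\in[3]$, $w\ge3$. It is avoided by a member
coming from $\cA_j$, where $j\in\{1,2\}\setminus\{i\}$. Hence
$\gamma_2(\cF')=1$. Moreover $\gamma(\cF')\ge4$, since a point of $[3]$ is
avoided by more than $L$ members, and any other point by
$\binom{n-4}{k-3}\ge5$ sets through $[3]$. Proposition~\ref{prop:greedy}
now gives $|\cF'|\le g_2$.
\end{proof}

\subsection{Larger covering number}

For $i<j$, the \emph{shift} $s_{ij}$ replaces $j$ by $i$ in every member
that contains $j$ but not $i$, unless the new set is already a member. It
preserves the size and the intersecting property \cite{EKR}. If it changes
the family, it decreases the \emph{weight} $\sum_{F\in\cF}\sum_{w\in F}w$.
A family fixed by all shifts is \emph{shifted}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take a counterexample $\cF$ of least weight. By
Propositions~\ref{prop:greedy} and~\ref{prop:three}, we have
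$\gamma_2(\cF)>L$ and $\tau(\cF)\ge4$.

Adding $j$ to a cover of $s_{ij}(\cF)$ gives a cover of $\cF$, so
$\tau(s_{ij}(\cF))\ge3$. The shift does not change the number of members
avoiding $\{i,j\}$, or the number avoiding a point outside this pair.
Hence $\gamma(s_{ij}(\cF))>L$. Thus $s_{ij}(\cF)$ is also a
counterexample, and the choice of $\cF$ shows that $\cF$ is shifted.

Let $\cF_0$ consist of the members avoiding $[3]$. It is nonempty, so
shiftedness gives $\binom{[k+3]}k\subseteq\cF$. Any two members of $\cF_0$
share at least three points, since otherwise shifting their common points
into $[3]$ in one of them would produce two disjoint members. Their
complements in $[4,n]$ therefore have size $n-k-3$ and pairwise share at
least $n-2k$ points. By Theorem~\ref{thm:Katona}, at least $|\cF_0|$ sets
$R\in\binom{[4,n]}{k-3}$ are disjoint from some member of $\cF_0$. For each
of them, $[3]\cup R\notin\cF$. Consequently the intersecting family
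\[
\cF^*=(\cF\setminus\cF_0)\cup\Bigl\{F\in\tbinom{[n]}k:[3]\subseteq F\Bigr\}
\]
has at least $|\cF|$ members. It is covered by $[3]$ and contains every
$k$-subset of $[k+3]$ except $[4,k+3]$. So
$\gamma(\cF^*)\ge\gamma_2(\cF^*)\ge k$ and $\tau(\cF^*)=3$, contrary to
Proposition~\ref{prop:three}.
\end{proof}

\subsection{The second largest size}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:four}, we may assume that at most three members avoid
the point $1$. They have no common point, because $\tau(\cF)\ge3$, so there
are exactly three of them. By maximality, $\cF$ has some type $(a,b,c)$,
where necessarily $a+b\le k$. Put $f(t)=\binom{n-2k-1+t}{k-1}$ and
$e=a+b+c-k$. Inclusion--exclusion gives
\begin{equation}\label{eq:type}
|\cF|=\binom{n-1}{k-1}-3\binom{n-k-1}{k-1}+3+f(a)+f(b)+f(c)-f(e).
\end{equation}
If $a=k-1$, then $b=c=1$ and $\cF\cong\cG_1$. Otherwise $a\le k-2$. Since
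also $e\le c$, the triple $(k-2,2,e)$ majorizes the triple $(a,b,c)$, which
has the same sum. The function $f$ is convex on the integers, so
\begin{equation}\label{eq:convex}
f(a)+f(b)+f(c)\le f(k-2)+f(2)+f(e).
\end{equation}
This says that $|\cF|\le q$.

For sharpness, let $\langle\cE\rangle$ be $\cQ^1$, $\cQ^2$ or $\cG_2$, and
let $G\in\binom{[2,n]}k\setminus\cE$. Then $\cE$ has a cover of at most
three points outside $G$. For $\cQ^j$, take one point from each
exceptional member. For $\cG_2$, take a point from each of
$[2,k]\setminus G$ and $[k+1,2k]\setminus G$ if $[2,k]\not\subseteq G$, and
take $k+1,k+2,k+3$ otherwise. Together with the hub, this cover extends to
a member disjoint from $G$. Hence $\langle\cE\rangle$ is maximal. A pair
avoiding the hub lies in some such $G$, and $\cE$ has no common point, so
no pair is a cover. Finally, none of the three families is isomorphic to
$\cG_1$, because $g_1-g_2=\delta>0$ and
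$g_1-q=\lambda_2-\lambda_{k-1}>0$.
\end{proof}

\section{The Equality Cases}

\subsection{Equality in the greedy decomposition}

Call a family \emph{special} if it is isomorphic to $\cG_2$, or if $k=4$
and it is isomorphic to $\cG_3$ or $\cW$. Special families have size
$g_2$, and in each of them some pair is avoided by just one member.

\begin{lem}\label{lem:eq}
If $|\cF|=g_2$ in Proposition~\ref{prop:greedy}, then $\cF$ is special.
Moreover $t_2=0$, whichever minimizing pair the construction starts from.
\end{lem}

\begin{proof}
In Case 1 we have $t_2=0$, and equality forces $k=4$ and $D_2=\lambda_2$.
Since $y_1$ has maximum degree in $\cH_1$, the points $y_1,y_2$ lie in the
same members of $\cH_1$. So every member either avoids $U=\{x,y_1,y_2\}$ or
contains two of its points. Two different members avoiding $U$ would
exclude more than $\lambda_2$ sets from $\cX_2$. Hence there is only one,
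and $\cF\cong\cW$.

In Case 2, inequality \eqref{eq:basesum} is strict for $2\le r\le k-2$,
because $\lambda_2>\lambda_3$. Thus $r\in\{1,k-1\}$, and the total excess
in \eqref{eq:base} is exactly $\delta$.

Suppose that $r=k-1$. Then $t_2=0$, and $\cH_2$ consists of sets
$S\cup\{z_1\},\ldots,S\cup\{z_d\}$. The $t_1$ other members of $\cH_1$
avoid $S$ and so contain every $z_i$. Considering the degree of $z_1$, we
get $t_1\le d-1=t_k\le k-1$. If $t_1\ge2$, both $D_1$ and $D_k$ have excess
at least $\delta$. Hence $t_1=1$, $d\ge3$, and $\cF$ lies in a copy of
$\cG_{d-1}$. By \eqref{eq:gp}, $\cF$ is special.

Suppose that $r=1$. We show that the excess is greater than $\delta$. If
$t_\ell>0$ for some $\ell\ge4$, it is at least $\lambda_1-\lambda_3>\delta$.
So assume that $\cH_4=\{B\}$. If $t_3>0$, then $D_3$ has excess at least
$\delta$. By the choice of $y_3$, the point $y_4$ lies in only one member
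of $\cH_3$, so in addition $D_4\ge\lambda_2>\lambda_3$.

If $t_3=0$, we have already found an excess of $\delta$ in $D_1$ or $D_2$.
It suffices to find two members of $\cH_1$ that avoid $y_3$, each contain
exactly one of $y_1,y_2$, and differ on $V_3$, for then $D_3>\lambda_2$.
When $d\ge3$, take two members of $\cH_2\setminus\{B\}$. When $d=2$, write
$\cH_2=\{B,H_1\}$ and let $H_2,H_3$ be two further members of $\cH_1$.
Every ordering of $B\setminus\{y_1\}$ obeys the greedy rule, so we may take
$y_2\in H_2$ and $y_3\in H_3$. No point lies in three members of $\cH_1$.
Hence $H_1,H_2$ have the required properties, as a point of $H_1\cap H_3$
belongs to $V_3\setminus H_2$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:eq}
Equality holds in Theorem~\ref{thm:four} only for special families.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:eq}, it suffices to rule out intersecting families of
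size $g_2$ with $\gamma_2>L$. If such a family had $\tau=3$, the family
$\cF'$ in Proposition~\ref{prop:three} would have size $g_2$. Since
neither $\cA_1$ nor $\cA_2$ has a common point, the greedy construction in
$\cF'$ starting from $\{1,2\}$ would give $t_2>0$, contrary to
Lemma~\ref{lem:eq}. So all such families have $\tau\ge4$. Choose one,
$\cF$, of least weight.

Suppose that $s_{ij}(\cF)\ne\cF$. As before, $s_{ij}(\cF)$ has $\tau\ge3$
and $\gamma>L\ge6$. By minimality it has $\gamma_2\le L$, so it is special.
Since $\gamma(\cG_2),\gamma(\cG_3)\le5$, it is a copy of $\cW$. Some pair
in its set $U$ is equal to or disjoint from $\{i,j\}$. Only one member of
$s_{ij}(\cF)$ avoids this pair, and so only one member of $\cF$ does, a
contradiction.

Thus $\cF$ is shifted. The family $\cF^*$ from the proof of
Theorem~\ref{thm:four} has size $g_2$ and covering number three. By the
first paragraph and Lemma~\ref{lem:eq}, it is special. This contradicts
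$\gamma_2(\cF^*)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Proposition~\ref{prop:eq} settles the case $\gamma(\cF)\ge4$. For
$\gamma(\cF)=3$ we need the equality cases of \eqref{eq:convex}, where
$a\le k-2$. If $n=2k+1$, all its terms vanish. If $n\ge2k+2$, the second
difference of $f$ at $k-3$ is $\binom{n-k-5}{k-3}\ge1$, so
$f(t)-\max\{t-k+3,0\}$ is still convex. Applying majorization to this
function shows that \eqref{eq:convex} is strict for $a\le k-3$. For
$a=k-2$ and $b=2$ it is an identity. For the type $(k-2,1,1)$ its two
sides differ by $\binom{n-2k-1}{k-3}$, which is zero exactly when
$n\le3k-3$.

Finally, Pascal's identity gives
\[
g_2-q=\lambda_2-\lambda_{k-1}-\delta
=\sum_{i=3}^{k-2}\left(\binom{u-i}{k-3}-\binom{u-i}{k-1-i}\right).
\]
The sum is empty for $k=4$. For $k\ge5$, every term has the sign of
$(u-i)-(k-3)-(k-1-i)=n-3k+2$.
\end{proof}

\subsection{Critically shifted families}

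A family with $\tau\ge3$ is \emph{critically shifted} if it is not shifted
and every shift that changes it gives $\tau<3$. The list obtained in
\cite{Z} under this hypothesis is that of Theorem~\ref{thm:equality}, with
part (i) restricted to the types $(k-c,c,c)$. To recover it, we exclude
the other types by the following argument from \cite{Z}.

Every other type has $a+c<k$. So two of the exceptional members
$E_1,E_2,E_3$ each have a point lying in no other exceptional member, say
$i\in E_1$ and $j\in E_2$ with $i<j$. The shift $s_{ij}$ moves $E_2$,
because no exceptional member contains both $i$ and $E_2\cap E_3$.
Afterwards the exceptional members still have no common point. If a pair
$P$ avoids the hub, choose a point from each
$E_\nu\setminus(P\cup\{i,j\})$. Together with the hub, these points extend
to a member avoiding $P\cup\{i,j\}$, which the shift does not move. Hence
$s_{ij}$ changes the family and preserves $\tau\ge3$, so the family is not
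critically shifted in any labeling.

\end{document}
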